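\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Leb}{\textnormal{L}}
\newcommand{\W}{\textnormal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Propo}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{The local limit of triangular SKT systems:\\ a short proof with the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moussa proved that solutions of non-local triangular cross-diffusion systems with bounded coefficients converge, up to a subsequence, to a solution of the local system when the kernels concentrate. We give a short, self-contained proof of this theorem under the same assumptions. We test the Kolmogorov equation against the heat regularization of its own solution and integrate with respect to the regularization parameter. The resulting inequality gives both the $\Leb^2$ bound and strong $\Leb^2$ compactness. The proof uses no dual problem, no well-posedness or comparison result for the Kolmogorov equation, and no truncation of the reaction terms.
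\end{abstract}

\section{Introduction}

The model of Shigesada, Kawasaki and Teramoto \cite{SKT} (SKT for short) describes competing populations by equations of the form
\[
\partial_t u_i-\Delta\big[a_i(u_1,\dots,u_I)\,u_i\big]=r_i(u_1,\dots,u_I)\,u_i,\qquad 1\le i\le I.
\]
Starting from an individual-based process, Fontbona and M\'el\'eard \cite{FM} derived a non-local version, in which $a_i$ and $r_i$ are evaluated at spatial convolutions of the densities. They asked whether the local model is recovered when the kernels tend to the Dirac mass. Moussa \cite{Mou} answered positively for strictly triangular systems, where $a_i$ involves only the species of index $j>i$, with bounded diffusion coefficients. Dietert and Moussa \cite{DM} later treated non-triangular systems which possess an entropy. No such structure is assumed in \cite{Mou}, where the coefficients are only continuous and no gradient estimate is available.

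\medskip

The difficulty in \cite{Mou} is to prove strong compactness for non-negative solutions of the \emph{Kolmogorov equation}
\begin{equation}\label{eq:kol}
\partial_t z-\Delta(\mu z)=G,\qquad z(0,\cdot)=z^0,
\end{equation}
when $\mu$ has no regularity and $G$ is only bounded in $\Leb^1$, with $G\le cz$. The proof given there starts from the dual problem, in the spirit of \cite{PS}. From it are deduced well-posedness, a comparison principle and a stability theorem for \eqref{eq:kol} with sources in $\Leb^2$. The actual sources are then reached by splitting the solution twice. We do not know of another published proof.

\medskip

We replace all these steps by one inequality. Multiplying $z$ by $e^{-ct}$ reduces the problem to the case $G\le0$. If $P_s=e^{s\Delta}$, then $P_sz\ge0$, so the source can be dropped when \eqref{eq:kol} is tested against $P_sz$. Moreover, the diffusion term is a derivative with respect to $s$, since $\mu z\,\Delta P_sz=\partial_s(\mu z\,P_sz)$. Integrating over $0<s<\ep$ leads to
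\[
\int_{Q_T}\mu z^2\le\int_{Q_T}\mu\,(P_\ep z)^2+\ep\,\|z^0\|_{\Leb^2(\T^N)}^2 .
\]
For $\ep=1$ this is an $\Leb^2$ bound. For small $\ep$ it shows that smoothing removes almost none of the weighted norm of $z$, and this turns weak convergence into strong convergence.

\medskip

Several ingredients come from earlier work. The reduction to a scalar lemma, the induction on the species, and the idea of concluding by convergence of $\int\mu_nz_n^2$ are those of \cite{Mou}. The closest estimate we know is due to Bertolino \cite[Lemma 2.1]{Ber}. Building on the $\textnormal{H}^{-1}$ estimate of Bansaye, Moussa and Mu\~noz-Hern\'andez \cite{BMM}, he tests \eqref{eq:kol} against $(1-\Delta)^{-k}z$ and uses the sign of these functions to discard the negative part of the source. His smoothing acts at a fixed scale and yields an \emph{a priori} bound. Here the scale tends to zero, and the small remainder yields compactness. Quadratic functionals built on a resolvent or a heat kernel are also classical for nonlinear diffusions, in uniqueness proofs \cite{BC} and in hydrodynamic limits, where they serve to exclude oscillations \cite{Var,Uch}.

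\medskip

Section~\ref{sec:state} contains the statements. The inequality is proved in Section~\ref{sec:kol}, and the compactness lemma and the theorem follow in Section~\ref{sec:proofs}. Section~\ref{sec:com} compares the argument with the duality approach.

\section{Notations and main results}\label{sec:state}

\subsection{Notations}

We fix $T>0$ and set $\T^N=\R^N/\Z^N$ and $Q_T=[0,T)\times\T^N$. Test functions $\varphi\in\mathscr{D}(Q_T)$ are smooth and compactly supported in $Q_T$, so they need not vanish at $t=0$. The convolution $\star$ acts on the space variable.

For $s>0$ we write $P_sf=h_s\star f$, where $h_s$ is the heat kernel of $\T^N$, and we set $P_0f=f$. The function $h_s$ is smooth, positive, even and has integral $1$. The operators $P_s$ form a semigroup of self-adjoint contractions of $\Leb^2(\T^N)$ and of $\Leb^2(Q_T)$. For $f\in\Leb^2(Q_T)$, the map $s\mapsto P_sf\in\Leb^2(Q_T)$ is continuous on $[0,\infty)$ and $\mathscr{C}^1$ on $(0,\infty)$, with derivative $\Delta P_sf$.

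We will use the following elementary fact.
\begin{itemize}
\item[(F)] Let $(b_n)_n$ be bounded in $\Leb^\infty(Q_T)$, with $b_n\to b$ a.e. If $f_n\to f$ strongly (resp.\ weakly) in $\Leb^2(Q_T)$, then $b_nf_n\to bf$ strongly (resp.\ weakly) in $\Leb^2(Q_T)$.
\end{itemize}
Both cases hold because, by dominated convergence, $b_ng\to bg$ in $\Leb^2(Q_T)$ for each fixed $g\in\Leb^2(Q_T)$. Subsequences are not relabelled.

\subsection{Statements}

The following is Theorem 1 of \cite{Mou}. As in that paper, each equation is understood in the distributional sense recalled in Definition~\ref{def:sol}.

\begin{thm}[Moussa]\label{thm:main}
For $1\le i\le I$, let $u_i^{in}\in\Leb^2(\T^N)$, and let $a_i:\overline{Q_T}\times\R^{I-i}\to\R$ and $r_i:\R^I\to\R$ be continuous functions such that, for some positive constants $\alpha,\beta,c$,
\[
\alpha\le a_i\le\beta,\qquad r_i\le c,\qquad |r_i(y)|\le c\,(1+|y_1|+\dots+|y_I|).
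\]
Let $\rho_i^n$ be smooth non-negative kernels of integral $1$, with $\rho_i^n\rightharpoonup\delta$ in $\mathscr{D}'(\T^N)$ as $n\to\infty$. For each $n$, let $u_1^n,\dots,u_I^n\in\Leb^2(Q_T)$ be non-negative and solve, for $1\le i\le I$,
\begin{equation}\label{eq:nonloc}
\left\{
\begin{aligned}
&\partial_tu_i^n-\Delta\big[a_i(\,\cdot\,,u_{i+1}^n\star\rho_{i+1}^n,\dots,u_I^n\star\rho_I^n)\,u_i^n\big]\\
&\hspace{4cm}=r_i(u_1^n\star\rho_1^n,\dots,u_I^n\star\rho_I^n)\,u_i^n,\\
&u_i^n(0,\cdot)=u_i^{in}.
\end{aligned}
\right.
\end{equation}
Then a subsequence of $(u_1^n,\dots,u_I^n)_n$ converges strongly in $\Leb^2(Q_T)$ to a solution $(u_1,\dots,u_I)$ of
\begin{equation}\label{eq:loc}
\left\{
\begin{aligned}
&\partial_tu_i-\Delta\big[a_i(\,\cdot\,,u_{i+1},\dots,u_I)\,u_i\big]=r_i(u_1,\dots,u_I)\,u_i,\\
&u_i(0,\cdot)=u_i^{in},\qquad 1\le i\le I.
\end{aligned}
\right.
\end{equation}
\end{thm}

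Note that $a_I$ is a function of $(t,x)$ alone. We will apply the next lemma to each equation in turn, starting from the last one.

\begin{lem}\label{lem:comp}
For each $n$, let $\mu_n\in\Leb^\infty(Q_T)$, $G_n\in\Leb^1(Q_T)$ and $z_n^0\in\Leb^2(\T^N)$, and let $z_n\in\Leb^2(Q_T)$ be a non-negative solution of
\[
\partial_tz_n-\Delta(\mu_nz_n)=G_n,\qquad z_n(0,\cdot)=z_n^0 .
\]
Assume that, for positive constants $\alpha,c,M$ independent of $n$,
\[
\mu_n\ge\alpha,\qquad G_n\le c\,z_n,\qquad \|z_n^0\|_{\Leb^2(\T^N)}\le M,
\]
and that $\mu_n\to\mu$ in $\Leb^1(Q_T)$ for some $\mu\in\Leb^\infty(Q_T)$. Then $(z_n)_n$ has a subsequence which converges strongly in $\Leb^2(Q_T)$.
\end{lem}

\begin{remark}
This contains Lemma 1 of \cite{Mou}, where $G_n=R_nz_n$ and one also assumes that $R_n\in\Leb^\infty(Q_T)$ and that $(R_n)_n$ is bounded in $\Leb^2(Q_T)$. Here no uniform control of the negative part of $G_n$ is assumed.
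\end{remark}

\section{The Kolmogorov equation}\label{sec:kol}

\begin{definition}\label{def:sol}
Let $\mu\in\Leb^\infty(Q_T)$, $G\in\Leb^1(Q_T)$ and $z^0\in\Leb^1(\T^N)$. We call $z\in\Leb^1(Q_T)$ a solution of \eqref{eq:kol} when
\begin{equation}\label{eq:weak}
-\int_{Q_T}z\,(\partial_t\varphi+\mu\Delta\varphi)=\int_{\T^N}z^0\varphi(0,\cdot)+\int_{Q_T}G\varphi
\qquad\text{for all }\varphi\in\mathscr{D}(Q_T).
\end{equation}
\end{definition}

The test functions $\varphi(t,y)=\theta(t)$, with $\theta\in\mathscr{C}_c^\infty([0,T))$, give
\begin{equation}\label{eq:mass}
\int_{\T^N}z(t)=\int_{\T^N}z^0+\int_0^t\!\!\int_{\T^N}G\qquad\text{for a.e. }t.
\end{equation}
For $s>0$, the test functions $\varphi(t,y)=\theta(t)h_s(x-y)$, with $x\in\T^N$, give in the same way
\begin{equation}\label{eq:moll}
\partial_tP_sz=(\Delta h_s)\star(\mu z)+h_s\star G,\qquad (P_sz)(0)=P_sz^0 .
\end{equation}
The right-hand side of this equation belongs to $\Leb^1(0,T;\Leb^\infty(\T^N))$. In particular $P_sz\in\W^{1,1}(0,T;\Leb^2(\T^N))$, which justifies the chain rule used below.

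\begin{Propo}\label{prop:key}
Let $z\in\Leb^2(Q_T)$ be a solution of \eqref{eq:kol} in the sense of Definition~\ref{def:sol}, with $z\ge0$, $\mu\ge0$, $G\le0$ and $\|z^0\|_{\Leb^2(\T^N)}\le M$. Then
\begin{equation}\label{eq:L1}
\|z\|_{\Leb^\infty(0,T;\Leb^1(\T^N))}\le M,\qquad\|G\|_{\Leb^1(Q_T)}\le M,
\end{equation}
and for every $\ep>0$,
\begin{equation}\label{eq:key}
\int_{Q_T}\mu z^2\le\int_{Q_T}\mu\,(P_\ep z)^2+\ep M^2 .
\end{equation}
\end{Propo}

\begin{proof}
The bounds \eqref{eq:L1} follow from \eqref{eq:mass}, since $z\ge0\ge G$ and $\int_{\T^N}z^0\le M$.

Fix $s>0$ and let $v=P_{s/2}z\ge0$. By \eqref{eq:moll} and $G\le 0$ we have $\partial_tv\le\Delta P_{s/2}(\mu z)$ and $\|v(0)\|_{\Leb^2(\T^N)}\le M$. Hence, by the symmetry of $\Delta P_{s/2}$,
\begin{align*}
-\frac{M^2}{2}&\le\frac12\|v(T)\|_{\Leb^2(\T^N)}^2-\frac12\|v(0)\|_{\Leb^2(\T^N)}^2=\int_{Q_T}v\,\partial_tv\\
&\le\int_{Q_T}P_{s/2}z\;\Delta P_{s/2}(\mu z)=\int_{Q_T}\mu z\,\Delta P_sz=\frac{\dd}{\dd s}\int_{Q_T}\mu z\,P_sz .
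\end{align*}
As $z$ and $\mu z$ belong to $\Leb^2(Q_T)$, the function $s\mapsto\int_{Q_T}\mu z\,P_sz$ is continuous on $[0,\infty)$ and $\mathscr{C}^1$ on $(0,\infty)$. We integrate over $0<s<\ep$ and use Young's inequality:
\[
\int_{Q_T}\mu z^2\le\int_{Q_T}\mu z\,P_\ep z+\frac{\ep M^2}{2}
\le\frac12\int_{Q_T}\mu z^2+\frac12\int_{Q_T}\mu\,(P_\ep z)^2+\frac{\ep M^2}{2}.
\]
All terms are finite, so \eqref{eq:key} follows.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Compactness for the scalar equation}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
The function $e^{-ct}z_n$ solves the same problem with source $e^{-ct}(G_n-cz_n)$, so we may assume that $G_n\le0$. Proposition~\ref{prop:key} then applies to each $z_n$. After an extraction we also have $\mu_n\to\mu$ a.e., so that (F) applies to $b_n=\mu_n^{-1/2}\le\alpha^{-1/2}$.

\medskip
\noindent\emph{Step 1: weak convergence.} By \eqref{eq:L1}, for each $\ep>0$ there is a constant $C_\ep$, independent of $n$, such that
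\begin{equation}\label{eq:Linf}
|P_\ep z_n|+|\nabla P_\ep z_n|\le C_\ep\qquad\text{a.e. in }Q_T.
\end{equation}
Since $(\mu_n)_n$ is bounded in $\Leb^1(Q_T)$, inequality \eqref{eq:key} with $\ep=1$ shows that $w_n:=\mu_n^{1/2}z_n$ is bounded in $\Leb^2(Q_T)$. We extract a last subsequence, along which $w_n\rightharpoonup w$ in $\Leb^2(Q_T)$. By (F), $z_n\rightharpoonup z:=\mu^{-1/2}w$ in $\Leb^2(Q_T)$.

\medskip
\noindent\emph{Step 2: the limit at fixed $\ep$.} Both $\mu_nz_n=\mu_n^{1/2}w_n$ and $G_n$ are bounded in $\Leb^1(Q_T)$, by the Cauchy--Schwarz inequality and by \eqref{eq:L1} respectively. So \eqref{eq:moll} and \eqref{eq:Linf} show that $(P_\ep z_n)_n$ is bounded in $\W^{1,1}((0,T)\times\T^N)$. This space embeds compactly in $\Leb^1(Q_T)$ (Rellich's theorem). As $P_\ep z_n\rightharpoonup P_\ep z$, we get $P_\ep z_n\to P_\ep z$ in $\Leb^1(Q_T)$ with no further extraction, and $|P_\ep z|\le C_\ep$. Therefore
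\begin{multline*}
\left|\int_{Q_T}\mu_n(P_\ep z_n)^2-\int_{Q_T}\mu\,(P_\ep z)^2\right|\\
\le C_\ep^2\,\|\mu_n-\mu\|_{\Leb^1(Q_T)}+2C_\ep\|\mu\|_{\Leb^\infty(Q_T)}\|P_\ep z_n-P_\ep z\|_{\Leb^1(Q_T)}\underset{n\to\infty}{\longrightarrow}0 .
\end{multline*}

\noindent\emph{Step 3: strong convergence.} By \eqref{eq:key} and Step 2, for every $\ep>0$,
\[
\limsup_{n\to\infty}\int_{Q_T}w_n^2\le\int_{Q_T}\mu\,(P_\ep z)^2+\ep M^2 .
\]
When $\ep\to0$ the right-hand side tends to $\int_{Q_T}\mu z^2=\int_{Q_T}w^2$, because $\mu$ is bounded and $P_\ep z\to z$ in $\Leb^2(Q_T)$. Together with $w_n\rightharpoonup w$, this gives $w_n\to w$ strongly in $\Leb^2(Q_T)$. By (F), $z_n\to z$ strongly in $\Leb^2(Q_T)$.
\end{proof}

\subsection{The local limit of the system}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
\tilde u_i^n=u_i^n\star\rho_i^n,\qquad
\mu_i^n=a_i(\,\cdot\,,\tilde u_{i+1}^n,\dots,\tilde u_I^n),\qquad
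R_i^n=r_i(\tilde u_1^n,\dots,\tilde u_I^n).
\]
For each $n$ the growth condition gives $R_i^n\in\Leb^2(Q_T)$. Thus $R_i^nu_i^n\in\Leb^1(Q_T)$, and $R_i^nu_i^n\le c\,u_i^n$.

We show by downward induction on $i$ that there is $u_i\in\Leb^2(Q_T)$ such that, along a subsequence,
\begin{equation}\label{eq:ind}
u_i^n\to u_i\quad\text{and}\quad\tilde u_i^n\to u_i,\qquad\text{in }\Leb^2(Q_T)\text{ and a.e.}
\end{equation}
Suppose this holds for all indices larger than $i$, which is an empty assumption if $i=I$. Since $a_i$ is continuous and bounded, $\mu_i^n$ converges a.e.\ and in $\Leb^1(Q_T)$ to the bounded function $\mu_i:=a_i(\,\cdot\,,u_{i+1},\dots,u_I)$. Lemma~\ref{lem:comp} provides a subsequence along which $u_i^n$ has a strong limit $u_i$ in $\Leb^2(Q_T)$. Next,
\[
\|\tilde u_i^n-u_i\|_{\Leb^2(Q_T)}\le\|u_i^n-u_i\|_{\Leb^2(Q_T)}+\|u_i\star\rho_i^n-u_i\|_{\Leb^2(Q_T)} .
\]
Each Fourier coefficient of $\rho_i^n$ has modulus at most $1$ and tends to $1$. So the last term tends to $0$, by Parseval's identity and dominated convergence. A further extraction gives convergence a.e., and \eqref{eq:ind} is proved.

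It remains to identify the limit. By (F), $\mu_i^nu_i^n\to\mu_iu_i$ in $\Leb^2(Q_T)$. The sequences $(\tilde u_j^n)_n$ converge in $\Leb^2(Q_T)$, so after a last extraction they are dominated by a fixed function of $\Leb^2(Q_T)$. The continuity and growth of $r_i$ then give $R_i^n\to r_i(u_1,\dots,u_I)$ in $\Leb^2(Q_T)$, by dominated convergence. Hence $R_i^nu_i^n\to r_i(u_1,\dots,u_I)\,u_i$ in $\Leb^1(Q_T)$. We can therefore pass to the limit in every term of the formulation \eqref{eq:weak} of \eqref{eq:nonloc}. This yields \eqref{eq:loc}, initial conditions included.
\end{proof}

\section{Comments}\label{sec:com}

\subsection{Comparison with the duality approach}

In \cite{Mou}, the compactness lemma rests on five preliminary results: solvability of the dual problem (Proposition 1 there), compactness for that problem (Lemma 2), well-posedness of \eqref{eq:kol} (Theorem 3), a comparison principle (Proposition 2) and stability (Proposition 3). The proof of the lemma then adds two decompositions of $z_n$, a truncation of the source, a diagonal extraction and Vitali's theorem.

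The later estimates of \cite{BMM,Ber} give a more direct access to stability, but they do not cover sources which are only bounded in $\Leb^1$. The sign argument of \cite{Ber} does not help at this point, because stability concerns the difference of two solutions, which has no sign. We avoid the issue by never comparing two solutions. Inequality \eqref{eq:key} compares $z_n$ with its own regularization, and the proof of Lemma~\ref{lem:comp} does not use any equation for the limit $z$.

\subsection{Unbounded coefficients}

The boundedness of the limit coefficient $\mu$ is essential to the proof of Lemma~\ref{lem:comp} only in Step 3, since dominated convergence could replace it in Step 2. What is needed there is
\[
\liminf_{\ep\to0}\int_{Q_T}\mu\,(P_\ep z)^2\le\int_{Q_T}\mu z^2 .
\]
This is a weighted approximation property, close to those discussed in \cite[Section 5]{Mou}. We make no claim about the question raised there of a coefficient $\mu$ which is only integrable.

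\end{document}
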